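\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Av}{\mathcal A}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Frob}{Frob}

\title{A Short Proof of the $m$-step Solvable Hom-form\\ for Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao has shown that, for number fields $K,L$ and $m\geq2$, a homomorphism
$G_K^{m+2}\to G_L^{m+2}$ is open at depth two if and only if it respects the
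cyclotomic characters, if and only if it is induced at depth $m$ by a field
embedding $L_m\hookrightarrow K_m$, which is then unique. We give a shorter
proof. On each finite subextension, the embedding is read off from finitely many
primes whose residue characteristic is preserved. This makes Hoshi's cyclotomic
criterion unnecessary. The compatibility of the cyclotomic logarithms is
obtained by counting the elements of one orbit of characters. Beyond standard
algebraic number theory, we use only the Waldschmidt--Masser rank theorem.
\end{abstract}

\tableofcontents

\section*{Conventions}
The notation below is in force in every section.
\begin{itemize}
\item Algebraic extensions $k$ of $\Q$ lie in a fixed $\Qb$, and
$G_k=\Gal(\Qb/k)$. We set $k_0=k$, $k_{j+1}=k_j^{\rm ab}$ and
$G_k^j=\Gal(k_j/k)$. For $j\geq1$ the field $k_j$ contains all roots of unity,
so $k_{j+1}$ is generated by the radicals of the elements of $k_j$.
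\item Homomorphisms and cochains are continuous. A homomorphism
$\phi_{m+2}:G_K^{m+2}\to G_L^{m+2}$ induces $\phi_j:G_K^j\to G_L^j$ for each
$j\leq m+2$.
\item The letters $p,q,r,\ell$ denote rational primes, and $\ell$ is always odd.
\item The letters $v,w$ denote non-archimedean primes of $\Qb$. The inertia and
decomposition groups of $v$ are $I_v\subset D_v\subset G_\Q$, and we set
$I_{v,k}=I_v\cap G_k$ and $D_{v,k}=D_v\cap G_k$. The latter is the absolute
Galois group of $k_v$, the union of the completions at $v$ of the number fields
in $k$.
\item The cyclotomic character is $\chi$, its $\ell$-adic component is
$\chi_\ell$, and $\lambda_\ell=\log\chi_\ell$. We keep these symbols for any
Galois group acting on the roots of unity.
\end{itemize}

\section{Introduction}
The Neukirch--Uchida theorem says that isomorphisms between absolute Galois
groups of number fields come from isomorphisms of fields. Uchida \cite{Uch}
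predicted the corresponding statement for open homomorphisms. Hoshi \cite{Hos}
proved it for homomorphisms that respect the cyclotomic characters, and the
general case was settled in \cite{OAI} by a reduction to Hoshi's theorem.

\begin{thm}[cf. Theorem 1.1 in \cite{OAI}]
If $\Omega_K/K$ and $\Omega_L/L$ are solvably closed Galois extensions of number
fields, each open homomorphism $\Gal(\Omega_K/K)\to\Gal(\Omega_L/L)$ is induced
by exactly one embedding $\Omega_L\hookrightarrow\Omega_K$.
\end{thm}

For the quotients $G_K^m$, isomorphisms were treated by Sa\"idi and Tamagawa
\cite{ST}. Homomorphisms were treated under additional hypotheses by Corato and
Sa\"idi \cite{CS} and by Mao and Sa\"idi \cite{MS}. Mao then obtained the
following result, of which we give a simpler proof.

\begin{THM}[cf. Theorem 1 in \cite{Mao}]\label{intro:main}
For number fields $K,L$, an integer $m\geq2$ and a homomorphism
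$\phi_{m+2}:G_K^{m+2}\to G_L^{m+2}$, these three assertions are equivalent:
\begin{enumerate}
\item the image of $\phi_2$ is open in $G_L^2$;
\item $\chi\circ\phi_{m+2}=\chi$;
\item some field embedding $\tau:L_m\hookrightarrow K_m$ is equivariant, that
is, $g\circ\tau=\tau\circ\phi_m(g)$ for all $g\in G_K^m$.
\end{enumerate}
When they hold, $\tau$ is unique and $\tau(L)\subset K$.
\end{THM}

The proof in \cite{Mao} runs $(1)\Rightarrow(2)\Rightarrow(3)$. The first
implication passes through the equality of the cyclotomic logarithms, a
comparison of residue characteristics, and an identification of the action on
each cyclotomic field. The second uses Hoshi's theory of Frobenius-preserving
homomorphisms. Both depend on the local theory of \cite{ST,CS}.

We replace (2), as the intermediate statement, by a condition which is easier to
reach and easier to use. Definition~\ref{def:pair} introduces
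\emph{$\ell$-pairs} $(v,w)$. Roughly, these are pairs of primes for which a
pro-$\ell$ Sylow subgroup of $D_{v,K}$ is mapped into the decomposition group of
$w$, compatibly with $\chi_\ell$. Call $q$ \emph{matched at $\ell$} if there is
an $\ell$-pair with both members above $q$. The condition is:
\begin{itemize}
\item[$(\ast)$] For every number field $F$ and every $s\geq1$, there is an odd
prime $\ell$ such that at least $s$ rational primes split completely in $F$ and
are matched at $\ell$.
\end{itemize}

\begin{THM}\label{intro:criterion}
If $(\ast)$ holds, there is exactly one equivariant embedding
$L_m\hookrightarrow K_m$.
\end{THM}

\begin{THM}\label{intro:matching}
Each of the assertions (1) and (2) implies $(\ast)$.
\end{THM}

Theorem~\ref{intro:main} follows, since (3) easily gives (1) and (2). There are
three savings.

First, Hoshi's theory and the separate proof of full cyclotomic compatibility
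both disappear. We prove Theorem~\ref{intro:criterion} by comparing two
pullbacks of additive $\ell$-adic characters. This device comes from
\cite[Proposition 6.1]{OAI}, and \cite[Proposition 5.6]{Mao} applies it to
cyclotomic fields. To apply it to every number field in $L_m$, one needs primes
matched at one and the same $\ell$, and the known method produces only finitely
many of these. Our observation is that finitely many suffice, because the number
required does not depend on $\ell$.

Second, the longest proof in \cite{Mao}, that of the equality of the cyclotomic
logarithms (Theorem 4.3 there), is replaced by an orbit count. That proof uses a
module of characters of a radical extension, which Mao credits to Tsuji. It
shows that the module is irreducible and faithful, that it injects under
pullback, and that its image is stable under a Frobenius element, and then
studies the resulting automorphism of a Galois group. We keep the idea of
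averaging an eigenvector attached to a radical extension, but need none of these
steps. We arrange that a Frobenius orbit with at most $\ell-1$ elements contains
$\ell-1$ characters having the same $\ell$-th power. That power is then
invariant.

Third, the local theory is reduced to one lemma, proved directly. It suffices to
control one Sylow subgroup and one Frobenius element, rather than a whole
decomposition group.

The other ingredients are taken from earlier work. The use of Kummer classes in
Lemma~\ref{lem:cover} goes back to \cite[Proposition 1]{Uch}. The detection of
characters in Lemma~\ref{lem:detect} and the arguments of
Section~\ref{sec:matching} are due to \cite{OAI}, and are also used in
\cite{Mao}. We prove all of them here. Thus we assume only standard algebraic
number theory, including class field theory (see \cite{NSW}), and the
Waldschmidt--Masser theorem, in the same special case that underlies
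\cite{OAI,Mao}.

Section~\ref{sec:local} constructs $\ell$-pairs and shows that (2) implies
$(\ast)$. Section~\ref{sec:criterion} proves Theorem~\ref{intro:criterion}.
Section~\ref{sec:log} compares the cyclotomic logarithms under (1).
Section~\ref{sec:matching} deduces $(\ast)$ and concludes.

\section{Local Analysis at Tame Primes}\label{sec:local}
From now on we fix $m\geq2$ and $\phi_{m+2}$. Let $\alpha:G_K\to G_L^{m+2}$ be
its composite with $G_K\to G_K^{m+2}$, and let $\alpha_j:G_K\to G_L^j$ be the
projections of $\alpha$.

Let $v\nmid\ell$. Choose a pro-$\ell$ Sylow subgroup $J\simeq\Z_\ell$ of
$I_{v,K}$. By the Frattini argument, some Frobenius lift $f\in D_{v,K}$
normalises $J$. It acts on $J$ through $\chi_\ell(f)$, which is the norm of
$v|_K$ and so is not a root of unity. Together, $J$ and the pro-$\ell$ part of
$\overline{\langle f\rangle}$ generate a pro-$\ell$ Sylow subgroup
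$S\simeq\Z_\ell\rtimes\Z_\ell$ of $D_{v,K}$. It has two properties.
\begin{itemize}
\item[(S1)] $J$ is the kernel of $\chi_\ell|_S$, and $[S,S]$ is open in $J$.
\item[(S2)] There is a class $0\neq\eta\in H^2(S,\F_\ell)$ which vanishes on
every proper closed subgroup of $S$.
\end{itemize}
For (S2), note that $S$ is the absolute Galois group of an extension of $K_v$
which contains $\mu_\ell$ and has degree prime to $\ell$. The $\ell$-torsion of
its Brauer group has order $\ell$ and dies in every extension of degree $\ell$.

\begin{defn}\label{def:pair}
Two primes $v,w\nmid\ell$ form an \emph{$\ell$-pair} $(v,w)$ if
$\chi_\ell\circ\alpha=\chi_\ell$ on $D_{v,K}$ and, for some choice of $J,f,S$ at
$v$,
\[
 \alpha(S)\text{ fixes the prime }w|_{L_{m+1}},\qquad
 \alpha(f)\text{ fixes the prime }w|_{L_m}.
\]
The pair lies \emph{over $(p,q)$} if $v\mid p$ and $w\mid q$.
\end{defn}

The next lemma is a form of Uchida's partial local correspondence \cite{Uch}.
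Its proof combines Neukirch's Brauer group argument \cite{Neu} with
F.~K.~Schmidt's approximation argument. That one extra abelian layer suffices
for each of these was found in \cite{ST}.

\begin{lem}\label{lem:local}
Let $v\nmid\ell$ satisfy $\chi_\ell\circ\alpha=\chi_\ell$ on $D_{v,K}$. Suppose
that $\alpha(J)$ acts nontrivially on a Galois subextension $R/L$ of $L_m/L$
which is unramified at the finite primes not dividing $\ell q$. Then $(v,w)$ is
an $\ell$-pair for some $w\mid q$.
\end{lem}

\begin{proof}
\emph{Injectivity on $S$.} Let $k$ be the subfield of $L_m$ fixed by
$\alpha(J)$. It contains $\mu_{\ell^\infty}$, and $L_m/k$ is a nontrivial
pro-$\ell$ extension. Hence there is $a\in k^\times$ such that $\alpha(J)$ moves
$a^{1/\ell}$. The extension $k(a^{1/\ell^\infty})/k$ lies in $L_{m+1}$ and has
torsion-free Galois group, so $\alpha_{m+1}$ is injective on $J$. By (S1) and
the hypothesis on $\chi_\ell$, it is injective on $S$.

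\emph{The prime $w$.} Let $T$ be the subfield of $L_{m+1}$ fixed by $\alpha(S)$,
and let $\pi:G_T\to\Gal(L_{m+1}/T)\simeq S$ be the projection. Let
$\widetilde S$ be the central extension of $S$ by $\F_\ell$ with class $\eta$.
If $\pi^*\eta=0$, then $\pi$ lifts to a homomorphism $G_T\to\widetilde S$. The
lift sends $G_{L_{m+1}}$ into $\F_\ell$, so it factors through
$\Gal(L_{m+2}/T)$. Its composite with $\alpha|_S$ then splits
$\widetilde S\to S$, which is impossible.

As $\mu_\ell\subset T$, we may therefore view $\pi^*\eta$ as a nonzero element
of $\Br(T)[\ell]$. It is defined over every sufficiently large number field in
$T$. Over each such field, the primes at which it is nonsplit form a finite set,
nonempty by the Hasse principle, and they are non-archimedean because $\ell$ is
odd. An element of the inverse limit of these sets gives a prime $w$ such that
$\pi^*\eta\neq0$ in $\Br(T_w)$. By (S2), $\pi(D_{w,T})=S$. Thus $\alpha(S)$
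fixes $u:=w|_{L_{m+1}}$.

\emph{The residue characteristic of $w$.} Suppose that $w\mid\ell$. The field
$\Q_\ell(\mu_\infty)$ contains a $\Z_\ell^2$-extension of $\Q_\ell$. The group
$D_{w,T}$ acts on it through $S^{\rm ab}$, which has rank one by (S1). So
$\ell^\infty$ divides $[T_w:\Q_\ell]$ and $\Br(T_w)[\ell]=0$, a contradiction.
Hence $w\nmid\ell$. The residue field of $u$ is an algebraic closure of a finite
field, so its automorphism group is abelian and torsion-free. By (S1),
$\alpha_{m+1}(J)$ lies in the inertia group of $u$. Therefore $w$ ramifies in
$R/L$, and $w\mid q$.

\emph{The element $f$.} Since $f$ normalises $J$, the group $\alpha(J)$ fixes
both $u$ and $u':=\alpha(f)u$. Suppose that $u|_k\neq u'|_k$. By weak
approximation, $a=bb'$ with $b,b'\in k^\times$, where $b$ is an $\ell$-th power
in $k_u$ and $b'$ is an $\ell$-th power in $k_{u'}$. As $\alpha(J)$ fixes $k$
and $u$, it fixes $b^{1/\ell}\in L_{m+1}$. Likewise it fixes $(b')^{1/\ell}$.
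This contradicts the choice of $a$, so $u|_k=u'|_k$. The primes $u|_{L_m}$ and
$u'|_{L_m}$ are then conjugate under $\Gal(L_m/k)=\alpha_m(J)$, and hence equal.
\end{proof}

\begin{prop}\label{prop:cyc}
Assertion (2) implies $(\ast)$.
\end{prop}

\begin{proof}
Take $\ell=3$. Let $q$ be any of the infinitely many primes which split
completely in $FK(\mu_3)$, and let $v\mid q$. The group $I_{v,K}$ maps onto
$\Gal(\Q(\mu_q)/\Q)$, whose order is divisible by $3$. So $J$ acts nontrivially
on $\mu_q$, and by (2) so does $\alpha(J)$. Lemma~\ref{lem:local} with
$R=L(\mu_q)$ shows that $q$ is matched at $3$.
\end{proof}

\section{The Residue Characteristic Criterion}\label{sec:criterion}
This section proves Theorem~\ref{intro:criterion}. For a number field $k$, put
\[
 X_\ell(k)=\Hom(G_k,\Q_\ell)\otimes_{\Q_\ell}\Qb_\ell .
\]
Restriction to an open subgroup is injective, so we may form the union $X_\ell$
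of these spaces. The group $G_\Q$ acts on $X_\ell$ by $(gx)(h)=x(g^{-1}hg)$,
with finite orbits. By restriction--corestriction, $X_\ell(k)$ is the subspace
fixed by $G_k$. We use two classical facts.
\begin{itemize}
\item \emph{Class field theory.} The space $X_\ell(k)$ is naturally identified
with the space of families $(c_\sigma)$ in $\Qb_\ell$, indexed by the embeddings
$\sigma:k\to\Qb_\ell$, such that $\sum_\sigma c_\sigma\log\sigma(\varepsilon)=0$
for all $\varepsilon\in\mathcal O_k^\times$. Every $x\in X_\ell(k)$ is
unramified at each $\mathfrak p\nmid\ell$, and if $\mathfrak p^h=(a)$, then
\begin{equation}\label{eq:cft}
 h\,x(\Frob_{\mathfrak p})=\sum_\sigma c_\sigma\log\sigma(a).\tag{A}
\end{equation}
In particular, $\dim X_\ell(k)\leq[k:\Q]$, and $\dim X_\ell(k)>\frac12[k:\Q]$
when $k$ is totally imaginary.
\item \emph{The unit theorem.} Let $k'/k$ be finite abelian, and let $V$ be a
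finite set of places of $k$ containing the infinite ones. Each character of
$\Gal(k'/k)$ occurs at most $|V|$ times in
$\mathcal O_{k',V}^\times\otimes\Qb_\ell$. Indeed, this representation embeds in
the permutation representation on the places above $V$.
\end{itemize}

\begin{lem}[cf. Proposition 3.3 in \cite{OAI}]\label{lem:supply}
Let $k$ be a totally imaginary number field.
\begin{enumerate}
\item[(i)] An element of $G_\Q$ which fixes $X_\ell(k)$ pointwise lies in $G_k$.
\item[(ii)] If $k'/k$ is finite abelian, every character of $\Gal(k'/k)$ occurs
in $X_\ell(k')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The pointwise stabiliser is $G_{k''}$ for a subfield $k''$ of $k$. Then
$X_\ell(k)\subset X_\ell(k'')$, so $\frac12[k:\Q]<[k'':\Q]$ and $k''=k$.

(ii) The character occurs $[k:\Q]$ times in the space of all families
$(c_\sigma)$ for $k'$. It occurs at most $\frac12[k:\Q]$ times in the dual of
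$\mathcal O_{k'}^\times\otimes\Qb_\ell$.
\end{proof}

We regard additive characters as functions on primes. For $x\in X_\ell(k)$ and
$v\nmid\ell$, both $x$ and $\lambda_\ell$ are unramified on $D_{v,k}$, and
$\lambda_\ell$ is nonzero there. So there is a unique scalar $x[v]$, independent
of $k$, such that
\[
 x=x[v]\,\lambda_\ell\quad\text{on }D_{v,k}.
\]
We have $\lambda_\ell[v]=1$ and $(gx)[gv]=x[v]$ for $g\in G_\Q$. Let $\Av_v$ be
the operator of averaging over $D_v$ on $X_\ell$. Then $(\Av_vx)[v]=x[v]$.

\begin{thm}[Waldschmidt--Masser]\label{thm:WM}
Consider an $N\times s$ matrix whose entries are $\ell$-adic logarithms of
algebraic numbers that are units in $\Qb_\ell$. If the $Ns$ entries are linearly
independent over $\Q$, the rank of the matrix is at least $Ns/(N+s)$.
\end{thm}

This is a special case of \cite[Th\'eor\`eme 2.1.p]{Wal}, which uses \cite{Mas};
see also \cite[\S5]{Das}. By the general theorem, a matrix of smaller rank
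acquires a nonempty block of zeros after multiplication on both sides by
invertible rational matrices. Independence of the entries rules this out. Its
use for studying split primes in $\Z_\ell$-extensions goes back at least to
Emsalem \cite{Ems}.

\begin{lem}[cf. Proposition 3.2 in \cite{OAI}]\label{lem:detect}
\leavevmode
\begin{enumerate}
\item[(i)] Let $0\neq x\in X_\ell(k)$ and $N=[k:\Q]$. Fewer than $N^2$ primes
$p\neq\ell$ lie below a prime $v$ with $D_v\subset G_k$ and $x[v]=0$.
\item[(ii)] Let $x\in X_\ell$. For all $v$ not above a finite set of rational
primes depending on $x$, the equality $x[v]=0$ implies $\Av_vx=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $s\geq1$ such primes $v$, above distinct rational primes. Let
$\mathfrak p_1,\dots,\mathfrak p_s$ be their restrictions to $k$, and let $a_j$
generate a positive power of $\mathfrak p_j$. Since $\mathfrak p_j$ has local
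degree one over $\Q$, a given prime of $\Qb$ pulls back to $\mathfrak p_j$ under
at most one embedding of $k$. So the algebraic integers $\sigma(a_j)$ are
pairwise coprime non-units, and they are prime to $\ell$. They are therefore
multiplicatively independent, and their logarithms are linearly independent over
$\Q$. By \eqref{eq:cft}, the matrix $(\log\sigma(a_j))$ has rank at most $N-1$.
Theorem~\ref{thm:WM} gives $Ns/(N+s)\leq N-1$, that is, $s\leq N(N-1)$.

(ii) As $v$ varies, $\Av_vx$ takes finitely many values. Apply (i) to each
nonzero value, taking for $G_k$ its stabiliser.
\end{proof}

Let $X_\ell(L_m)$ be the union of the $X_\ell(E)$ over the number fields $E$
with $L\subset E\subset L_m$. Since $E^{\rm ab}\subset L_{m+1}$, each
$x\in X_\ell(E)$ factors through $\Gal(L_{m+1}/E)$. Hence
$\alpha^*x:=x\circ\alpha_{m+1}$ is defined on the open subgroup of those
$g\in G_K$ for which $\alpha(g)$ fixes $E$ pointwise. This gives a linear map
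$\alpha^*:X_\ell(L_m)\to X_\ell$ satisfying
\begin{equation}\label{eq:equiv}
 g\,\alpha^*x=\alpha^*(\alpha(g)x)\qquad(g\in G_K).\tag{B}
\end{equation}

\begin{lem}\label{lem:value}
If $(v,w)$ is an $\ell$-pair, then $(\alpha^*x)[v]=x[w]$ for all
$x\in X_\ell(L_m)$.
\end{lem}

\begin{proof}
Let $x\in X_\ell(E)$ as above. Choose $g\in S\setminus J$ such that $\alpha(g)$
fixes $E$ pointwise. Then $\lambda_\ell(g)\neq0$, and $\alpha_{m+1}(g)$ lifts to
$D_{w,E}$. So
$(\alpha^*x)(g)=x[w]\,\lambda_\ell(\alpha(g))=x[w]\,\lambda_\ell(g)$.
\end{proof}

\begin{thm}[Theorem~\ref{intro:criterion}]\label{thm:criterion}
If $(\ast)$ holds, there is exactly one equivariant embedding
$L_m\hookrightarrow K_m$.
\end{thm}

\begin{proof}
\emph{Existence.} Let $E/L$ be a finite Galois subextension of $L_m/L$
containing $\sqrt{-1}$. Choose a finite Galois extension $F/\Q$ containing $EK$
such that $\alpha(G_F)$ acts trivially on $E$, and put $N=[F:\Q]$. By $(\ast)$,
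for some $\ell$ there are $N^3$ primes $q$ which split completely in $F$ and are
matched at $\ell$. For each of them choose an $\ell$-pair $(v_q,w_q)$ over
$(q,q)$, and $\sigma_q\in G_\Q$ with $\sigma_qw_q=v_q$. At least $N^2$ of the
$\sigma_q$ have the same restriction to $F$. Let $\sigma$ be one of these. For
the corresponding primes $q$ and all $x\in X_\ell(E)$, Lemma~\ref{lem:value}
gives
\[
 (\alpha^*x)[v_q]=x[w_q]=(\sigma x)[v_q].
\]
Since $\alpha^*x-\sigma x\in X_\ell(F)$ and $D_{v_q}\subset G_F$,
Lemma~\ref{lem:detect}(i) shows that $\alpha^*x=\sigma x$.

Let $g\in G_K$, and lift $\alpha(g)$ to $\tilde g\in G_L$. By \eqref{eq:equiv},
$g\sigma x=\sigma\tilde gx$ for all $x\in X_\ell(E)$. By
Lemma~\ref{lem:supply}(i), $g\circ\sigma=\sigma\circ\alpha(g)$ on $E$. Thus the
finite set of equivariant embeddings $E\hookrightarrow\Qb$ is nonempty. Passing
to the inverse limit over $E$, we obtain an equivariant embedding
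$L_m\hookrightarrow\Qb$. Its image is fixed by $\ker\alpha_m\supset G_{K_m}$, so
it lies in $K_m$.

\emph{Uniqueness.} Let $\tau,\tau'$ be equivariant. There is
$c\in\widehat\Z^\times$ with $\tau'(\zeta)=\tau(\zeta)^c$ for all roots of unity
$\zeta$. Choose integers $c_j\equiv c\pmod j$. Let $a\in L_{m-1}^\times$ and
$z^j=a$, so that $z\in L_m$. If $g\in G_K$ fixes $\tau(a)$, then $\alpha(g)$
fixes $a$ and multiplies $z$ by a $j$-th root of unity. Consequently
\begin{equation}\label{eq:unique}
 \tau'(z)/\tau(z)^{c_j}\in K(\tau(a))^\times.\tag{C}
\end{equation}
For $a=2$, this shows that $2^{1-c_j}$ is a $j$-th power in $K$ for every $j$.
Taking the valuation at a prime above $2$, of ramification index $e$, we get
$e(1-c)=0$ in $\widehat\Z$. So $c=1$, and we may take every $c_j=1$.

Now let $z$ be a radical of any $a\in L_{m-1}^\times$. Applying
\eqref{eq:unique} to all the radicals of $z$, we see that $\tau'(z)/\tau(z)$ has
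roots of every order in the number field $K(\tau(a))$. It is therefore $1$. As
such elements $z$ generate $L_m$, we conclude that $\tau=\tau'$.
\end{proof}

\section{Compatibility of the Cyclotomic Logarithms}\label{sec:log}
In this section we assume (1). Thus, for each open subgroup $H$ of $G_K$, the
subfield of $L_2$ fixed by $\alpha(H)$ is a number field. Let $n$ be the degree
of the Galois closure of $K/\Q$.

Fix $\ell$ and put $\rho=\chi_\ell\circ\alpha$. For a finite set $\Sigma$ of
rational primes containing $\ell$, let
$H^1_\Sigma\subset H^1(G_K,\Q_\ell(\rho))$ be the space of classes which vanish
on $I_{v,K}$ for all $v$ not above $\Sigma$.

\begin{lem}\label{lem:cover}
The space $H^1_\Sigma$ is finite-dimensional. For all but at most
$\dim H^1_\Sigma$ primes $q$, there is an $\ell$-pair over $(p,q)$ for some
$p\notin\Sigma$.
\end{lem}

\begin{proof}
Since $\log\rho$ is unramified outside $\ell$, the character $\rho$ ramifies
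above only finitely many rational primes. For the first assertion we may enlarge
$\Sigma$ to contain them. Then $H^1_\Sigma=H^1(G_{K,\Sigma},\Q_\ell(\rho))$,
where $G_{K,\Sigma}$ is the Galois group of the maximal extension of $K$
unramified outside $\Sigma$ and infinity. This space is finite-dimensional by
Nakayama's lemma, because $H^1(G_{K,\Sigma},\F_\ell(\rho))$ is finite by
Hermite's theorem.

The Kummer cocycle of $q$ factors through the Galois group over $L$ of
\[
 R_q=L(\mu_{\ell^\infty},q^{1/\ell^\infty})\subset L_2.
\]
Composing with $\alpha$ gives a cocycle $\theta_q:G_K\to\Q_\ell(\rho)$. A linear
relation among the classes of the $\theta_q$ gives the same relation among the
Kummer classes of the primes $q$ over the number field $L_2^{\alpha(G_K)}$.
Valuations show that such a relation is trivial. Hence at most $\dim H^1_\Sigma$
of the $\theta_q$ have their class in $H^1_\Sigma$.

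For any other $q$, the class of $\theta_q$ is nonzero on $I=I_{v,K}$ for some
$v$ not above $\Sigma$. The subgroup $I'=I\cap\ker\rho$ is open in $I$, since
$\log\rho$ vanishes on $I$. So $\theta_q$ restricts to a nonzero
$D_{v,K}$-equivariant homomorphism $I'\to\Q_\ell(\rho)$. But $D_{v,K}$ acts on
the maximal pro-$\ell$ quotient of $I'$ through $\chi_\ell$. Therefore
$\rho=\chi_\ell$ on $D_{v,K}$. It follows that $I'=I$ and $\theta_q(J)\neq0$, so
Lemma~\ref{lem:local} applies with $R=R_q$.
\end{proof}

\begin{thm}\label{thm:log}
If $\ell\equiv1\pmod{2n}$, then $\lambda_\ell\circ\alpha=\lambda_\ell$ on $G_K$.
\end{thm}

\begin{proof}
Put $y=\alpha^*\lambda_\ell-\lambda_\ell:G_K\to\Z_\ell$ and $C=\Q(\mu_\ell)$.
Choose an open normal subgroup $H$ of $G_\Q$, contained in $G_K$, such that
$\alpha(H)$ acts trivially on $C$. Put $e=[G_\Q:H]$. Choose a rational prime $a$
which is unramified in $L_2^{\alpha(H)}$, so that $\alpha(H)$ moves
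$a^{1/\ell}$. It suffices to prove that $ey\equiv0\pmod{\ell^b}$ on $H$ for
every $b\geq1$.

\emph{The characters.} Put $E=\Q(\mu_{\ell^{b+1}},a^{1/\ell})\subset L_2$. Let
$\psi$ and $\kappa$ be $\Qb_\ell^\times$-valued characters of the abelian
$\ell$-group $\Gal(E/C)$ which cut out $\Q(\mu_{\ell^{b+1}})$ and
$C(a^{1/\ell})$ respectively. Conjugation by $\Gal(C/\Q)$ fixes $\psi$ and
permutes the $\kappa^t$, $t\in\F_\ell^\times$, simply transitively. By the
choice of $a$, the $\ell-1$ characters
\[
 \xi_t=(\psi\kappa^t)\circ\alpha:H\longrightarrow\Qb_\ell^\times
 \qquad(t\in\F_\ell^\times)
\]
are distinct. By Lemma~\ref{lem:supply}(ii), there is an eigenvector
$0\neq x\in X_\ell(E)$ for $\Gal(E/C)$ with character $\psi\kappa$.

\emph{The pair.} By Chebotarev's theorem, infinitely many rational primes have
Frobenius of order $\ell-1$ in $\Gal(E/\Q)$. So Lemma~\ref{lem:cover}, with
$\Sigma$ large enough, provides an $\ell$-pair $(v,w)$ such that:
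\begin{itemize}
\item $I_v\subset H$, and the image $\Gamma$ of $D_w$ in $\Gal(E/\Q)$ has order
$\ell-1$;
\item the implication in Lemma~\ref{lem:detect}(ii) holds at $w$ for $x$, and at
$v$ for $y$ and for the finitely many $\alpha^*(\gamma x-x)$,
$\gamma\in\Gal(E/\Q)$.
\end{itemize}

\emph{The $\xi_t$ lie in one $D_v$-orbit.} The group $\Gamma$ maps
isomorphically onto $\Gal(C/\Q)$. So $\Gamma x$ consists of one eigenvector
$x_t$ for each character $\psi\kappa^t$, with $x_1=x$. These vectors are
linearly independent, whence $\Av_wx\neq0$ and $x[w]\neq0$. By
Lemma~\ref{lem:value},
\[
 (\alpha^*x_t)[v]=x_t[w]=x[w]\qquad\text{for all }t.
\]
By the choice of $v$, the vector $z=\Av_v\alpha^*x_t$ is therefore independent
of $t$. It is nonzero because $z[v]=x[w]$. By \eqref{eq:equiv}, $H$ acts on
$\alpha^*x_t$ through $\xi_t$. So for each $t$, the vector $z$ lies in the sum
of the $H$-eigenspaces for the $D_v$-conjugates of $\xi_t$. Eigenspaces for
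distinct characters are independent, so all the $\xi_t$ are conjugate under
$D_v$.

\emph{The orbit has no other element.} Let $\delta\in D_v$ be a Frobenius lift.
It generates the image of $D_v$ in $G_\Q/H$. Since $n\mid\ell-1$, the element
$g=\delta^{\ell-1}$ lies in $D_{v,K}$, and
\[
 \rho(g)=\chi_\ell(\delta)^{\ell-1}\equiv1\pmod\ell .
\]
So $\alpha(g)$ acts trivially on $C$. The formula defining $\xi_1$ thus defines
a character of $\langle H,g\rangle$, and conjugation by $g$ fixes $\xi_1$. The
orbit of $\xi_1$ therefore has at most $\ell-1$ elements, and it equals
$\{\xi_t\}$.

\emph{Conclusion.} All the $\xi_t$ have the same $\ell$-th power
$\psi^\ell\circ\alpha$, so $\delta$ fixes this character of $H$. As $\psi^\ell$
cuts out $\Q(\mu_{\ell^b})$, this means that $\delta$ fixes $\rho|_H$ modulo
$\ell^b$. Hence $\delta y\equiv y\pmod{\ell^b}$ on $H$. On the other hand,
$y[v]=0$ by Lemma~\ref{lem:value}, so $\Av_vy=0$. On $H$ we obtain
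\[
 ey\equiv\sum_{j=0}^{e-1}\delta^jy=e\,\Av_vy=0\pmod{\ell^b}.\qedhere
\]
\end{proof}

\section{From Logarithms to Residue Characteristics}\label{sec:matching}
We continue to assume (1), up to the end of Proposition~\ref{prop:open}. The
next three statements follow \cite[\S5]{OAI}; compare \cite[\S5]{Mao}.

\begin{lem}\label{lem:uniform}
Let $\ell\equiv1\pmod{2n}$. For all but at most $2n$ primes $q$, there is an
$\ell$-pair over $(p,q)$ for some $p$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:log}, the character $\epsilon=\rho/\chi_\ell$ has finite
order. Let $K'/K$ be the cyclic extension which it cuts out. By Kummer theory
and the finiteness of the class group, the classes in $H^1(G_{K'},\Q_\ell(1))$
unramified outside $\ell$ form the space
$\mathcal O_{K'}[1/\ell]^\times\otimes\Q_\ell$. Restriction embeds
$H^1_{\{\ell\}}$ in its $\epsilon^{-1}$-eigenspace. As $K$ has at most $2n$
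places above $\ell$ and $\infty$, the unit theorem gives
$\dim H^1_{\{\ell\}}\leq2n$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

Let $\mathcal P_q$ be the set of primes $p$ such that, for at least one $\ell$,
there is an $\ell$-pair over $(p,q)$.

\begin{lem}\label{lem:finite}
The set $\mathcal P_q$ is finite for all but finitely many $q\equiv1\pmod4$.
\end{lem}

\begin{proof}
Fix a prime $r\equiv1\pmod{2n}$ and put $B=\Q(\sqrt{-1})$. Let
$\Av:X_r\to X_r(\Q)$ be averaging over $G_\Q$. Since $\dim X_r(B)=2$ and
$\dim X_r(\Q)=1$, there is $0\neq x\in X_r(B)$ with $\Av\alpha^*x=0$. By
Lemma~\ref{lem:detect}(i), for all but finitely many $q\equiv1\pmod4$ we have
$q\neq r$ and $x[w]\neq0$ for every $w\mid q$. Fix such a $q$.

Let $(v,w)$ be an $\ell$-pair over $(p,q)$ with $p\neq r$, and let $f$ be as in
Definition~\ref{def:pair}. The restriction of $x$ to $G_{LB}$ factors through
$\Gal(L_m/LB)$ because $m\geq2$, and $\alpha_m(f^2)$ lifts to $D_{w,LB}$. Using
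Theorem~\ref{thm:log} for $r$, we get
\[
 (\alpha^*x)(f^2)=x[w]\,\lambda_r(\alpha(f^2))=x[w]\,\lambda_r(f^2).
\]
So $z=\alpha^*x-x[w]\lambda_r$ satisfies $z[v]=0$. However, $\Av_vz\neq0$,
because $\Av\Av_vz=\Av z=-x[w]\lambda_r$. Hence $p$ belongs to the finite
exceptional set of Lemma~\ref{lem:detect}(ii) for $z$. There are at most two
possibilities for $z$, since it depends only on $w|_B$.
\end{proof}

\begin{prop}\label{prop:open}
Assertion (1) implies $(\ast)$.
\end{prop}

\begin{proof}
Let $F$ and $s$ be given, and put $t=s+2n$. By Lemma~\ref{lem:finite}, there are
distinct primes $q_1,\dots,q_t$, split completely in $F(\sqrt{-1})$, for which
the sets $\mathcal Q_j=\mathcal P_{q_j}\cup\{q_j\}$ are finite. Choose distinct
primes $r_1,\dots,r_t>2n$, and put $M=\Q(\mu_{2nr_1\cdots r_t})$.

If a rational number is not an $r_j$-th power, each of its $r_j$-th roots
generates a non-normal extension of $\Q$, and so cannot lie in $M$. By Kummer
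theory, and because the $r_j$ are distinct, the extensions
\[
 M(p^{1/r_j})/M\qquad(1\leq j\leq t,\ p\in\mathcal Q_j)
\]
are therefore nontrivial and linearly disjoint. Chebotarev's theorem gives a
prime $\ell\notin\bigcup_j\mathcal Q_j$, split completely in $M$, such that for
each $j$ the only element of $\mathcal Q_j$ which is an $r_j$-th power modulo
$\ell$ is $q_j$.

By Lemma~\ref{lem:uniform}, for at least $s$ indices $j$ there is an $\ell$-pair
$(v,w)$ over some $(p,q_j)$. Then $p\in\mathcal Q_j$. With $f$ as in
Definition~\ref{def:pair}, we have $\chi_\ell(f)=p^d$ for some $1\leq d\leq n$,
and
\[
 p^d=\chi_\ell(\alpha(f))\in\chi_\ell(D_w)=\overline{\langle q_j\rangle}
 \subset\Z_\ell^\times .
\]
So $p^d$ is an $r_j$-th power modulo $\ell$. As $d<r_j$, the same is true of
$p$. Hence $p=q_j$, and $q_j$ is matched at $\ell$.
\end{proof}

Propositions~\ref{prop:cyc} and \ref{prop:open} together are
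Theorem~\ref{intro:matching}.

\begin{thm}[Theorem~\ref{intro:main}]
For any homomorphism $\phi_{m+2}:G_K^{m+2}\to G_L^{m+2}$ with $m\geq2$, the
assertions (1), (2) and (3) are equivalent. The embedding $\tau$ in (3) is
unique, and $\tau(L)\subset K$.
\end{thm}

\begin{proof}
Either of (1) and (2) implies $(\ast)$, and Theorem~\ref{thm:criterion} then
gives (3) with uniqueness. Conversely, assume (3) and extend $\tau$ to
$\sigma\in G_\Q$. Equivariance says that
\[
 \alpha_m(g)=(\sigma^{-1}g\sigma)|_{L_m}\qquad(g\in G_K).
\]
This gives (2), since $\chi$ is invariant under conjugation. It also shows that
$\sigma^{-1}G_K\sigma$ is an open subgroup of $G_L$ whose image in $G_L^2$ is
$\phi_2(G_K^2)$. Hence (1) holds and $\tau(L)\subset K$.
\end{proof}

\end{document}
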